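\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\providecommand{\C}{}\renewcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}
\title{Comparing Three Deterministic Discounted-Sum Automata Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Comparing Three Deterministic Discounted-Sum Automata}
\institute{}
\maketitle

\begin{abstract}
We study the comparison of discounted-sum automata with different discount factors. Two automata can be compared if each has a single integral factor. Comparison is known to be undecidable for nondeterministic automata whose factor varies along the run, except for strict containment on infinite words, which was left open.

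We show that undecidability needs neither varying factors nor branching runs. Given deterministic automata $\A$, $\B$, $\C$ with the factors $2$, $4$, $16$, respectively, it is undecidable whether $\min(\A,\C)\leq\B$ and whether $\min(\A,\C)<\B$, on finite words as well as on infinite words. This settles the open case. The same construction shows that the target discounted-sum problem becomes undecidable when its geometric discounting is replaced by a linear recurrence sequence.

The number three is optimal: unions of nondeterministic automata that each have one of two integral factors can be compared in PSPACE. This bound was not known even for two automata.
\end{abstract}

\section{Introduction}

A quantitative automaton assigns a number to every word. Checking a system against a specification then means comparing two automata: is $\A(w)=\B(w)$, $\A(w)\leq\B(w)$, or $\A(w)<\B(w)$ for all words $w$ \cite{CDH10}? Specifications are usually assembled from several parts, and the simplest way to combine automata is union, which takes the pointwise minimum. It is therefore important to know when comparison survives union.

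In a nondeterministic discounted-sum automaton (NDA), the $i$th weight of a run is divided by $\lambda^i$, where $\lambda>1$ is the discount factor. For each integer $\lambda$, these automata can be determinized, combined and compared \cite{BH14}. Non-integral factors raise other difficulties, for which we refer to \cite{BHO15,Bok26}.

Boker and Hefetz \cite{BH23} considered several factors at once. They showed that two NDAs with different integral factors can be compared, by an algorithm that may need exponential space. They also showed that comparison is undecidable for integral NMDAs, in which every transition has its own integral factor. Their reduction stores counters in the product of the factors along a run, and guesses among unboundedly many positions where to test them. It does not apply to strict containment on infinite words. That case is posed as an open question in \cite{BH23} and again in the journal article \cite{BH25}.

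Between these results lie the finite unions of automata that each have a single integral factor. One might expect them to be on the decidable side. Each component can be made deterministic, so a word has only a constant number of runs, and the discounting of a run does not depend on the word. For sum automata and for mean-payoff automata, finite unions of deterministic automata can indeed be compared \cite{FGR14,CDEHR10}.

We show that for discounted sums they cannot. Given deterministic automata $\A$, $\B$, $\C$ with factors $2$, $4$, $16$, both $\min(\A,\C)\leq\B$ and $\min(\A,\C)<\B$ are undecidable, on finite and on infinite words (Theorem~\ref{thm:main}). This answers the open question. It also gives the earlier undecidability theorems for containment with an automaton whose only nondeterminism is the choice between two initial states. For factors that vary along the run we obtain a full classification of non-strict containment and equivalence: over a set of integral factors, they are decidable exactly when the set is a singleton (Proposition~\ref{prop:pairs}).

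The proof rests on an order-theoretic observation. Read words as sequences of digits, and let $G$ be a transducer that writes two letters per input letter and strictly preserves the lexicographic order. If $w>G(w)$ then $G(w)>G(G(w))$. Hence, for infinite words,
\[
\min\bigl(w,\,G(G(w))\bigr)\leq G(w),\qquad\text{with equality exactly when } G(w)=w .
\]
The numbers with digits $w$, $G(w)$ and $G(G(w))$ are computed by deterministic automata with factors $M$, $M^2$ and $M^4$, where $M$ is the base. A single comparison thus isolates the fixed points of $G$, and we design $G$ so that its fixed points contain the computation of a counter machine. The computational power of iterated transducers and morphisms is known \cite{CK94,EH14}. The new step is to force a fixed point by a one-sided comparison.

The construction also bears on the target discounted-sum problem, which asks whether a rational number is a subsum of a given geometric series \cite{BHO15}. We do not resolve that problem, but we show that two direct generalizations of it are undecidable (Theorem~\ref{thm:tds}).

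On the decidable side, unions that involve only two integral factors can be compared in PSPACE, with all numbers in binary (Theorem~\ref{thm:pspace}). So three factors are necessary for our undecidability result, and the exponential space in \cite{BH23} can be avoided. We use the principle that beyond a computable horizon the smaller factor takes priority \cite{FS94,BH23}, and show that the resulting optimization can be done in parallel, even under a B\"uchi constraint.

\section{Preliminaries}

\paragraph{Words.}
Positions in a word $w$ start at $0$. The letter at position $i$ is $w[i]$, the factor from $i$ to $j$ is $w[i..j]$, and the length is $|w|$. Every word is a prefix of itself. A \emph{transducer} is a deterministic finite automaton that writes a finite word on each transition. It maps finite and infinite words to words, and preserves the prefix relation.

\paragraph{Automata.}
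An \emph{NMDA} \cite{BH23,BH25} is a finite automaton, with a nonempty set of initial states and no acceptance condition, in which every transition $t$ has a rational weight $\gamma(t)$ and a rational discount factor $\rho(t)>1$. Automata are complete: every state has a transition on every letter. The value of a finite or infinite run $t_0t_1\cdots$ is
\[
\sum_{i}\frac{\gamma(t_i)}{\rho(t_0)\cdots\rho(t_{i-1})} .
\]
The value $\A(w)$ of a word $w$ is the least value of a run on $w$. For infinite words the least value exists by compactness.

An NMDA is \emph{over} a set $F$ if all its factors belong to $F$, and \emph{integral} if they are integers. An NMDA over $\{\lambda\}$ is a \emph{$\lambda$-NDA}, or a \emph{$\lambda$-DDA} if it is deterministic. The disjoint union of $\A$ and $\C$ is an NMDA, which we denote by the function $\min(\A,\C)$ that it computes.

We write $\A\leq\B$ (non-strict containment), $\A<\B$ (strict containment) and $\A\equiv\B$ (equivalence) if the corresponding relation holds between $\A(w)$ and $\B(w)$ for all $w$. Here $w$ ranges either over the nonempty finite words or over the infinite words. These are the six \emph{comparison problems}.

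\paragraph{Counter machines.}
A two-counter machine $\M$ has counters $x$ and $y$, initially $0$, and finitely many locations, one of them initial. Each location holds one of the following commands, where $c\in\{x,y\}$:
\begin{itemize}
\item an \emph{increment}: add $1$ to $c$ and go to location $l$;
\item a \emph{test}: if $c=0$ go to $l$, and otherwise subtract $1$ from $c$ and go to $l'$;
\item \emph{halt}.
\end{itemize}
We assume that the initial command is not halt. It is undecidable whether a given machine halts \cite{Min67}.

\section{Comparison with Three Discount Factors}

We begin with a lemma that lets us work with large factors and split them afterwards.

\begin{lemma}\label{lem:stretch}
Let $L\geq1$, and let $\A$ be an NMDA each of whose factors is a product of exactly $L$ members of a finite set $F$, repetitions allowed. One can construct an NMDA $\A'$ over $F$ with
$\A'(w)=\A(w[0]\,w[L]\,w[2L]\cdots)$
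for all nonempty finite and all infinite words $w$. If $\A$ is deterministic, so is $\A'$.
\end{lemma}
\begin{proof}
Replace each transition by a chain of $L$ transitions carrying the $L$ factors. The first has the original letter and weight. The others read any letter and have weight $0$.\qed
\end{proof}

The map $w\mapsto w[0]\,w[L]\,w[2L]\cdots$ is onto, both on nonempty finite words and on infinite words. Applying the lemma to several automata with the same $L$ therefore preserves all comparisons between them and between their unions.

\subsection{The Reduction}\label{sec:reduction}

Fix a two-counter machine $\M$ and an integer $p\geq1$. The factors $2,4,16$ come from $p=1$, and the reader may keep this case in mind. Larger values are needed only for Corollary~\ref{cor:dependent}.

Let $\Gamma=\{1,2,3,4,5\}$. We write $\#$ for $5$ and identify $1,\dots,4$ with the four subsets of $\{x,y\}$, which we call \emph{cells}. A \emph{record} is a possibly empty sequence of cells followed by $\#$. The value of a counter $c$ in a record is the number of cells that contain $c$.

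\paragraph{Executing commands.}
We first define a letter-to-letter transducer $T$ over $\Gamma$. Its state consists of a location of $\M$ and a flag. It starts in the initial location with the flag unset, and processes a record as follows.
\begin{itemize}
\item At an increment of $c$, it adds $c$ to the first cell that lacks $c$, if there is one, and sets the flag. On reading $\#$ it moves to the next location if the flag is set. Otherwise it keeps the location, so that the command is tried again.
\item At a test of $c$, it removes $c$ from the first cell that contains $c$, if there is one, and sets the flag. On reading $\#$ it takes the nonzero branch if the flag is set, and the zero branch otherwise.
\item At a halt command it stays forever.
\end{itemize}
All other letters are copied, and the flag is cleared after each $\#$. We say that $T$ \emph{halts} when it first enters a location with a halt command.

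We feed the output of $T$ back to its input, inserting empty cells at a fixed rate. Let $\varphi(j)=j+1+\lfloor j/p\rfloor$, and define $z\in\Gamma^\omega$ by
\begin{equation}\label{eq:z}
z[i]=\begin{cases}
\# & \text{if } i=0,\\
T(z)[j] & \text{if } i=\varphi(j) \text{ for some } j\geq0,\\
\emptyset & \text{otherwise.}
\end{cases}
\end{equation}
This determines $z$ uniquely, because $\varphi$ is strictly increasing, $\varphi(j)>j$, and $T(z)[j]$ depends only on $z[0..j]$.

\begin{lemma}\label{lem:z}
$T$ halts on $z$ iff $\M$ halts.
\end{lemma}
\begin{proof}
The letter $\#$ occurs in $z$ exactly at the positions $j_0=0$ and $j_{i+1}=\varphi(j_i)$. So $z$ is a sequence of records, the first of which gives both counters the value $0$. By \eqref{eq:z}, each later record is the output of $T$ on the preceding one, with some empty cells inserted. Empty cells do not affect the counters. Hence on each record $T$ either performs one step of $\M$, or fails to increment and leaves the configuration unchanged. The record lengths $j_{i+1}-j_i=1+\lfloor j_i/p\rfloor$ tend to infinity, so every increment eventually finds a free cell.\qed
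\end{proof}

\paragraph{An order-preserving transducer.}
Call $j(p+1)+p$ the $j$th \emph{data position} of a word, for $j\geq0$. Call the positions $ip,\dots,ip+p-1$ its $i$th \emph{block}. A block contains at most one data position, and the $j$th data position lies in block $\varphi(j)$.

The transducer $G$ copies every input letter to its output. It also runs $T$ on the letters at the data positions of its input. After copying the last letter of block $i$, it writes one extra letter:
\begin{itemize}
\item $\#$, if $i=0$;
\item the output of $T$ on the letter at the block's data position, if there is one;
\item $\emptyset$, otherwise.
\end{itemize}
This extra letter lands at the $i$th data position of the output. Finitely many states suffice, since $G$ needs the position only modulo $p(p+1)$, and whether it is in block $0$.

The letter at position $n$ is copied to position
$n'=n+\lfloor n/p\rfloor$,
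and the output before $n'$ depends only on the input before $n$. Consequently:
\begin{equation}\label{eq:order}
\parbox{0.85\textwidth}{If $v$ and $w$ first have different letters at position $n$, then $G(v)$ and $G(w)$ first have different letters at position $n'$, and these letters are $v[n]$ and $w[n]$.}
\end{equation}

A finite or infinite word $w$ is \emph{stable} if it is a prefix of $G(w)$. We attach two positions to every word $w$. The first is $n(w)$, the least $n<|w|$ with $w[n]\neq G(w)[n]$. The second is $h(w)$, the position of the letter on which $T$ halts during the run of $G$ on $w$. Each is $\infty$ if there is no such position. Thus $w$ is stable iff $n(w)=\infty$, and every prefix of $w$ of length at most $n(w)$ is stable.

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item There is an infinite stable word.
\item If $h(w)<\infty$ for some stable word $w$, then $\M$ halts.
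\item If $\M$ halts, then $h(w)<\infty$ for every infinite stable word $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
A word $u$ of length $p$ is a proper prefix of $G(u)$. So $u,G(u),G(G(u)),\dots$ is a strictly growing chain of prefixes, and its limit is stable.

If $w$ is stable, then the letter at its $i$th data position is the extra letter written after block $i$. These letters therefore obey the recursion \eqref{eq:z}, and by induction they form a prefix of $z$. If $w$ is infinite, they form all of $z$. The last two claims now follow from Lemma~\ref{lem:z}.\qed
\end{proof}

\paragraph{The automata.}
Let $M\geq12$ be rational, and put $\val(w)=\sum_{i<|w|}w[i]M^{-i}$. If two finite or infinite words $v,w$ have the same letters at positions $0,\dots,n$, then
\begin{equation}\label{eq:close}
|\val(v)-\val(w)|\leq 5\sum_{i>n}M^{-i}<\tfrac12M^{-n}.
\end{equation}
By the same estimate, if they first have different letters at $n$ and $v[n]<w[n]$, then
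\begin{equation}\label{eq:far}
\val(v)+\tfrac12M^{-n}<\val(w).
\end{equation}

The input alphabet is $\Sigma=\Gamma^{p^2}$, and we regard words over $\Sigma$ as words over $\Gamma$. With $h=h(w)$ and $h''=(h')'$, define
\begin{align*}
\A^{\pm}(w)&=\val(w)\pm\tfrac12M^{-h},\\
\B(w)&=\val(G(w)),\\
\C(w)&=\val(G(G(w)))+\tfrac12M^{-h''},
\end{align*}
where the terms involving $h$ are $0$ if $h=\infty$.

These functions are computed by DDAs with factors $M^{p^2}$, $M^{p(p+1)}$ and $M^{(p+1)^2}$, respectively. Indeed, on each letter of $\Sigma$ the identity, $G$ and $G\circ G$ write exactly $p^2$, $p(p+1)$ and $(p+1)^2$ letters. We give a transition that writes $v$ the weight $\val(v)$. Each automaton also tracks the state of $G$ on $w$. If $h=p^2t+i$ with $0\leq i<p^2$, then $h''=(p+1)^2t+i''$. So the extra terms are obtained by adding $\pm\frac12M^{-i}$, respectively $\frac12M^{-i''}$, to the weight of the transition during which $T$ halts.

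\begin{lemma}\label{lem:cases}
Let $w$ be a nonempty finite word or an infinite word over $\Sigma$, and let $n=n(w)$ and $h=h(w)$. Exactly one of the following cases applies.
\begin{enumerate}
\item[(a)] $n<\infty$ and $n\leq h$. Then $\min(\A^+(w),\C(w))<\B(w)$.
\item[(b)] $h<n$. Then $\M$ halts and $\A^-(w)<\B(w)<\A^+(w)$. If moreover $w$ is stable, then $\B(w)<\C(w)$.
\item[(c)] $n=h=\infty$. If $w$ is finite, then $\A^+(w)<\B(w)$. If $w$ is infinite, then $\A^\pm(w)=\B(w)=\C(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $w[n]<G(w)[n]$, then \eqref{eq:far} and $h\geq n$ give $\A^+(w)<\B(w)$. Otherwise $w[n]>G(w)[n]$. Apply \eqref{eq:order} to $G(w)$ and $w$. The words $G(G(w))$ and $G(w)$ first differ at $n'$, where the former has the smaller letter. Since $h''\geq n'$, inequality \eqref{eq:far} gives $\C(w)<\B(w)$.

(b) The prefix $w[0..h]$ is stable, so $\M$ halts by Lemma~\ref{lem:stable}. By \eqref{eq:close}, $|\val(w)-\B(w)|<\frac12M^{-h}$, which gives both inequalities. If $w$ is stable, then $G(w)$ is a prefix of $G(G(w))$, and so $\C(w)\geq\B(w)+\frac12M^{-h''}$.

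(c) If $w$ is finite, then $|w|\geq p$, so $w$ is a proper prefix of $G(w)$. All digits are positive, so $\val(w)<\val(G(w))$. If $w$ is infinite, then $w=G(w)=G(G(w))$.\qed
\end{proof}

In case (a), an incorrect letter creates a strict gap whether or not the word ever reaches a halt command. This is what allows us to treat strict containment on infinite words.

\subsection{Undecidability of Comparison}

\begin{theorem}\label{thm:main}
Fix a rational $\lambda>1$ and an integer $p\geq1$. Given DDAs $\A$, $\B$, $\C$ with factors $\lambda^{p^2}$, $\lambda^{p(p+1)}$, $\lambda^{(p+1)^2}$, respectively, each of
\[
\min(\A,\C)\leq\B,\qquad \min(\A,\C)<\B,\qquad \min(\A,\C)\equiv\min(\A,\B,\C)
\]
is undecidable, both on finite and on infinite words. In particular, this holds for the factors $2,4,16$ over a five-letter alphabet, and strict containment of integral NMDAs on infinite words is undecidable.
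\end{theorem}
\begin{proof}
Choose $L$ with $M=\lambda^L\geq12$, and construct $\A^\pm,\B,\C$ from a machine $\M$ as above. We refer to the cases of Lemma~\ref{lem:cases}.

Suppose that $\M$ does not halt. Then case (b) never applies. Hence $\min(\A^+,\C)<\B$ on finite words, and $\min(\A^+,\C)\leq\B$ on infinite words. An infinite stable word exists and falls under (c), so $\min(\A^-,\C)<\B$ fails on infinite words.

Suppose that $\M$ halts. By Lemma~\ref{lem:stable}, there is an infinite stable word $w$ with $h(w)<\infty$. This word and its sufficiently long prefixes are stable and fall under (b). So $\min(\A^+,\C)$ exceeds $\B$ on some infinite word and on some finite word. No infinite word falls under (c), again by Lemma~\ref{lem:stable}. Since $\A^-\leq\A^+$, cases (a) and (b) give $\min(\A^-,\C)<\B$ on infinite words.

Thus, with $\A=\A^+$, non-strict containment on either kind of words and strict containment on finite words each hold iff $\M$ does not halt. With $\A=\A^-$, strict containment on infinite words holds iff $\M$ halts. The stated equivalence is a reformulation of non-strict containment. Finally, Lemma~\ref{lem:stretch}, applied to each automaton with the same $L$, replaces $M$ by $\lambda$ in the factors.\qed
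\end{proof}

If the factor may depend on the position in the word, two factors suffice, for example $2$ and $4$.

\begin{corollary}\label{cor:dependent}
Fix a rational $\nu>1$ and integers $1\leq a<b$. The six problems of Theorem~\ref{thm:main} are undecidable for deterministic NMDAs $\A,\B,\C$ over $\{\nu^a,\nu^b\}$, even if in each of them the factor is a periodic function of the position.
\end{corollary}
\begin{proof}
Choose $p$ with $a(p+1)^2\leq bp^2$, and let $\lambda=\nu^{a(b-a)}$ and $L=p^2(b-a)$. For $e\in\{p^2,p(p+1),(p+1)^2\}$, the integer $i=a(e-p^2)$ satisfies $0\leq i\leq L$ and $\lambda^e=(\nu^a)^{L-i}(\nu^b)^i$. Apply Lemma~\ref{lem:stretch} to the automata of Theorem~\ref{thm:main}.\qed
\end{proof}

With unrestricted nondeterminism, a separate and simpler reduction handles every pair of factors, for five of the six problems. For a finite automaton $P$ with accepting states and integer weights, let $P(u)$ be the least undiscounted sum of an accepting run on $u$, or $\infty$ if there is none. We use the fact that it is undecidable whether $P(u)\leq0$ for all finite words $u$ \cite{Kro94,ABK22}.

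\begin{proposition}\label{prop:pairs}
For all rationals $1<\lambda<\mu$, the comparison problems for NMDAs over $\{\lambda,\mu\}$ are undecidable, with the possible exception of strict containment on infinite words. Hence, for a nonempty set $F$ of integral factors, each of the other five problems is decidable for NMDAs over $F$ iff $|F|=1$.
\end{proposition}
\begin{proof}
Let $P$ have weights in $[-K,K]$, where $K\geq1$. Put $\theta=(\lambda\mu)^K$ and add a letter $\$$. Let $\D$ be the $\theta$-DDA that has weight $-1$ on the first $\$$ and weight $0$ elsewhere.

The NMDA $\N$ has the states of $P$ and a sink, with the sink and the initial states of $P$ as initial states. A transition of $P$ with weight $c$ gets weight $0$ and factor $\lambda^{K-c}\mu^{K+c}$. Every accepting state has a $\$$-transition of weight $-1$ to the sink. Every state also has transitions of weight $0$ to the sink on all letters. These additional transitions have factor $\theta$.

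On words without $\$$, both automata have the value $0$. If $u$ is the prefix of $w$ before its first $\$$, then
\[
\D(w)=-\theta^{-|u|},\qquad \N(w)=-\theta^{-|u|}(\lambda/\mu)^{P(u)},
\]
where $(\lambda/\mu)^\infty=0$. So $\N\leq\D$, equivalently $\N\equiv\min(\N,\D)$, holds iff $P(u)\leq0$ for all $u$.

For strict containment on finite words, let $\varepsilon=1-\lambda/\mu$ and $\D'(w)=\D(w)+\varepsilon\theta^{-|w|}$. This is a $\theta$-DDA: add $\varepsilon/\theta$ to the first weight and $\varepsilon/\theta-\varepsilon$ to each later weight. If $P(u)\geq1$ then $\N(w)-\D(w)\geq\varepsilon\theta^{-|u|}$. Hence $\N<\D'$ iff $\N\leq\D$.

Now apply Lemma~\ref{lem:stretch} with $L=2K$. Decidability for a single integral factor is due to \cite{BH14}.\qed
\end{proof}

\subsection{Target Problems}

The target discounted-sum problem asks, for rationals $\lambda>1$ and $t$, whether $t=\sum_n e_n\lambda^{-n}$ for some $e\in\{0,1\}^\omega$ \cite{BHO15}. It is a special case of asking whether two one-state $\lambda$-DDAs agree on some infinite word. It is also the subsum problem for linear recurrences of order one. We relax each of these descriptions. The first part below is related to Dube's theorem on self-affine sets meeting a line segment \cite{Dub93}, where the contraction ratios depend on the letter.

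\begin{theorem}\label{thm:tds}
The following problems are undecidable.
\begin{enumerate}
\item Given an integer $M$, a one-state $M$-DDA and a one-state $M^2$-DDA, do they have the same value on some infinite word?
\item Given a summable linear recurrence sequence $(d_n)$ of positive rationals and a rational $t$, is $t=\sum_n e_nd_n$ for some $e\in\{0,1\}^\omega$?
\end{enumerate}
\end{theorem}
\begin{proof}
Take $G$ with $p=1$, and number its states $0,\dots,K-1$, with $0$ initial. Write $\tau=(s,\sigma,\eta\bar\eta,\bar s)$ for a transition from $s$ to $\bar s$ that reads $\sigma$ and writes $\eta\bar\eta$. Let $\Theta$ be the set of transitions after which $T$ has not halted. By Lemma~\ref{lem:stable}, $G$ has an infinite run within $\Theta$ whose input equals its output iff $\M$ does not halt. Put $L=|\Theta|$, $R=6KL$, $M=R(L+1)+2$, and
\[
a(\tau)=K\sigma+s-\bar s/M,\qquad b(\tau)=K(\eta+\bar\eta/M).
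\]
We use the following fact twice: if integers $c_n$ satisfy $|c_n|\leq M-2$ and $\sum_nc_nM^{-n}=0$, then all $c_n$ vanish. Otherwise the first nonzero term would outweigh the rest.

1. The automata read letters of $\Theta$, with weights $a$ and $b$. Consider any sequence $\tau_n=(s_n,\sigma_n,\eta_n\bar\eta_n,\bar s_n)$ in $\Theta$. With $v=\eta_0\bar\eta_0\eta_1\bar\eta_1\cdots$ and $\bar s_{-1}=0$,
\[
\sum_n\bigl(a(\tau_n)M^{-n}-b(\tau_n)M^{-2n}\bigr)=\sum_n c_nM^{-n},
\]
where $c_n=K(\sigma_n-v[n])+s_n-\bar s_{n-1}$. As $|c_n|<5K$, the sum is $0$ iff all $c_n$ are $0$. As $|s_n-\bar s_{n-1}|<K$, this means that $s_n=\bar s_{n-1}$ and $\sigma_n=v[n]$ for all $n$. That is, the sequence is a run whose input equals its output.

2. Enumerate $\Theta$ as $\tau^0,\dots,\tau^{L-1}$, and let
\[
d_{Ln+j}=\bigl(R+a(\tau^j)\bigr)M^{-n}-b(\tau^j)M^{-2n},\qquad t=R\sum_{n\geq0}M^{-n}.
\]
The terms are positive, since $a>0$ and $b<6K\leq R$. They are summable and satisfy the recurrence with characteristic polynomial $(X^L-M^{-1})(X^L-M^{-2})$.

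A sequence $e$ selects the sets $S_n=\{\tau^j\mid e_{Ln+j}=1\}$. Collecting powers of $M$ as before gives
\[
\sum_ne_nd_n-t=\sum_n\bigl(R(|S_n|-1)+c_n\bigr)M^{-n}.
\]
Here $c_n$ is as in part 1, with each of its four terms summed over the relevant selected set. Thus $|c_n|<6KL=R$, and the coefficients have absolute value at most $M-2$. The sum is therefore $0$ iff $|S_n|=1$ and $c_n=0$ for all $n$, which is the condition of part 1.\qed
\end{proof}

\section{Comparison with Two Discount Factors}

We now show that unions with two integral factors can be compared in polynomial space. A counterexample to containment has to satisfy two inequalities. One involves a single integral factor, and so is a regular condition. The other mixes the factors, and we optimize it subject to the first.

Consider a finite directed graph, possibly with parallel edges. It has an initial vertex, a set of accepting vertices, and two integer edge weights $\alpha,\beta$ in binary. An infinite path is \emph{accepting} if it visits accepting vertices infinitely often. For rational factors $\lambda,\mu>1$ and a finite or infinite path $\pi=e_0e_1\cdots$, let
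\[
X(\pi)=\sum_i\alpha(e_i)\lambda^{-i},\qquad Y(\pi)=\sum_i\beta(e_i)\mu^{-i}.
\]
By NC we mean logspace-uniform NC. It is contained in polynomial time and in polylogarithmic space \cite{Bor77}.

\begin{lemma}\label{lem:graph}
Suppose that the numerators and denominators of $\lambda$ and $\mu$ are given in unary. Then it is decidable in NC whether some accepting path from the initial vertex has $X+Y>0$, and whether some such path has $X+Y\geq0$.
\end{lemma}
\begin{proof}
If $\lambda=\mu$, we add $\beta$ to $\alpha$, set $\beta=0$, and increase $\mu$ by $1$. So by symmetry we may assume $\lambda<\mu$. Delete the vertices from which no accepting path starts, and answer negatively if the initial vertex is deleted. Every finite path now extends to an accepting one. Let $m$ be the number of vertices, let $W\geq1$ bound the absolute values of the weights, and write $\lambda=r/s$ and $\mu=r'/s'$.

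Let $f(v)$ be the maximum of $X$ over all infinite paths from $v$, accepting or not. The \emph{loss} of an edge $e$ from $v$ to $v'$ is $\ell(e)=f(v)-\alpha(e)-f(v')/\lambda\geq0$. An infinite path $\pi$ from $v$ satisfies $X(\pi)=f(v)-\sum_i\ell(e_i)\lambda^{-i}$. So it attains $f(v)$ iff it stays in the set $E_1$ of edges with loss $0$. Every vertex has an outgoing edge in $E_1$.

Repeat this inside $E_1$ with $\beta$ and $\mu$. We obtain the maximum $g(v)$ of $Y$ over the infinite $E_1$-paths from $v$, and a set $E_2\subseteq E_1$ such that an $E_1$-path attains this maximum iff it stays in $E_2$.

Fixing one outgoing $E_1$-edge per vertex shows that $f(v)$ is attained by a lasso, with a stem of length $i<m$ and a cycle of length $j\leq m$. Its value is an integer divided by $r^i(r^j-s^j)$. Hence every positive loss is at least $1/\Delta$, where
\[
\Delta=r^m\prod_{j=1}^m(r^j-s^j).
\]
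The $Y$-values of two paths differ by at most $U=2W\mu/(\mu-1)$. Let $k=rs'(1+\lceil\log_2(U\Delta)\rceil)$. Since $\mu/\lambda\geq1+1/(rs')$, we have $(\mu/\lambda)^k>U\Delta$.

Suppose that an infinite path takes an edge outside $E_1$ at a position $n\geq k$. Replace its suffix from that position by an $E_1$-path. Then $X$ rises by at least $\lambda^{-n}/\Delta$, while $Y$ falls by at most $U\mu^{-n}$, so $X+Y$ strictly rises. By compactness $X+Y$ has a maximum $\opt$ over the infinite paths from the initial vertex, and every maximizer stays in $E_1$ from position $k$ on. Therefore $\opt=\max_v V(v)$, where
\[
V(v)=\max_{\pi}\bigl(X(\pi)+Y(\pi)\bigr)+\lambda^{-k}f(v)+\mu^{-k}g(v)
\]
and $\pi$ ranges over the paths of length $k$ from the initial vertex to $v$. (An empty maximum is $-\infty$.) The maximizers consist of an optimal such $\pi$, to a vertex $v$ with $V(v)=\opt$, followed by any $E_2$-path.

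If $\opt>0$, a long enough prefix of a maximizer extends to an accepting path of positive value, so both answers are positive. If $\opt<0$, both are negative. If $\opt=0$, the first answer is negative, and the second is positive iff an accepting $E_2$-path starts at some $v$ with $V(v)=0$.

\paragraph{Complexity analysis.}
The number $k$ and the bit lengths of all numbers above are polynomial in the input size. Let $Q_i(v,u)$ be the maximum of $X$ over the paths of length $i$ from $v$ to $u$. The matrix $Q_i$ is a $(\max,+)$-product of $i$ matrices, the $t$th of which holds the best edge weights $\alpha(e)\lambda^{-t}$. By the lasso property,
\[
f(v)=\max_{u,\ 0\leq i<m,\ 1\leq j\leq m}\Bigl(Q_i(v,u)+\frac{\lambda^{-i}\,Q_j(u,u)}{1-\lambda^{-j}}\Bigr).
\]
We compute $g$ in the same way. The first term of $V(v)$ comes from a $(\max,+)$-product of $k$ matrices, with edge weights $\alpha(e)\lambda^{-t}+\beta(e)\mu^{-t}$. After clearing denominators, each product is evaluated by a balanced binary tree. The algorithm thus has a constant number of stages, each consisting of such products, arithmetic on numbers of polynomial length, or graph reachability. All of these are in NC.\qed
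\end{proof}

We also need the determinization procedure of Boker and Henzinger \cite{BH14} (see also \cite{BH25}). For an integer $\lambda$, it turns a $\lambda$-NDA with $m$ states and integer weights in $[-W,W]$ into a $\lambda$-DDA that is equivalent on finite and on infinite words. The states of the DDA are vectors in $\{0,\dots,4W,\infty\}^m$, its weights are integers in $[-W,W]$, and each transition is computable from its source state and letter in polynomial time.

\begin{theorem}\label{thm:pspace}
Let $\N$ and $\N'$ be unions of integral NDAs that together use at most two distinct factors, with weights and factors in binary. All six comparison problems for $\N$ and $\N'$ are in PSPACE. Non-strict containment and equivalence are PSPACE-complete.
\end{theorem}
\begin{proof}
Equivalence amounts to two containments, and containment in a union amounts to containment in each component. So we may assume that $\N'$ is a $\lambda$-NDA and that $\N=\min(\N_\lambda,\N_\mu)$, for a $\lambda$-NDA $\N_\lambda$ and a $\mu$-NDA $\N_\mu$. A counterexample is a word $w$ with
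\begin{equation}\label{eq:two}
\N_\lambda(w)-\N'(w)\rhd0\qquad\text{and}\qquad\N_\mu(w)-\N'(w)\rhd0,
\end{equation}
where $\rhd$ is $>$ for non-strict containment and $\geq$ for strict containment. If a component is absent, we omit its condition.

Scale all weights by a common denominator, so that they are integers in $[-W,W]$, and determinize the three automata. For finite words, add self-loops of weight $0$ on a new letter $\$$ and restrict attention to $\Sigma^+\$^\omega$. In both settings we now deal with infinite words.

For a finite prefix $u$, let $\delta(u)=\lambda^{|u|}(\N_\lambda(u)-\N'(u))$. This is an integer, updated by $\delta\mapsto\lambda(\delta+c)$, where $c\in[-2W,2W]$ is the difference of the two transition weights. A continuation changes the difference of the values by at most $4W\lambda^{-|u|}$. So once $|\delta|>4W$ the sign is final, and we replace $\delta$ by an absorbing value $+\infty$ or $-\infty$. If this never happens, the difference on the infinite word is $0$.

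Form the product of the three DDAs, the truncated value $\delta$, and, for finite words, an automaton for $\Sigma^+\$^\omega$. A vertex is accepting if $\delta=+\infty$ when $\rhd$ is $>$, and if $\delta\neq-\infty$ when $\rhd$ is $\geq$. For finite words we also require that the prefix read so far lies in $\Sigma^+\$^+$. The accepting paths correspond exactly to the relevant words that satisfy the first condition of \eqref{eq:two}. The second condition reads $X+Y\rhd0$, where $\alpha$ is the negated weight of the DDA for $\N'$ and $\beta$ is the weight of the DDA for $\N_\mu$.

This graph, together with the unary factors, has exponential size, and each bit of its description is computable in polynomial space. We run the polylogarithmic-space algorithm of Lemma~\ref{lem:graph} on it, recomputing input bits when they are needed. The total space is polynomial.

Hardness holds already for one factor, by the usual reduction from universality of nondeterministic finite automata (cf.\ \cite{BH25}). Complete the given automaton and give its transitions weight $0$. Let a new letter lead to a sink of weight $0$, with weight $0$ from accepting states and weight $1$ from the others. The resulting NDA is at most $0$ on all words, equivalently equal to $0$ on all words, iff the given automaton is universal.\qed
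\end{proof}

Lemma~\ref{lem:graph} also improves the bound of \cite{BH23} for rational factors, which is PSPACE for factors in unary.

\begin{corollary}
Given an NDA $\N$ and a DDA $\D$ with arbitrary rational factors, deciding $\D\leq\N$ or $\D<\N$, on finite or infinite words, is in NC if the factors are in unary, and in PSPACE if they are in binary.
\end{corollary}
\begin{proof}
A counterexample is a path in the product of $\D$ and $\N$ on which the value of $\D$ minus the value of the run of $\N$ is positive, respectively nonnegative. Scale the weights and treat finite words as above, and apply Lemma~\ref{lem:graph}. Binary factors give an instance of exponential size.\qed
\end{proof}

\section{Conclusions}

For unions of integral NDAs, the number of discount factors marks a sharp boundary. With two factors, comparison is in PSPACE, as it is with one. With three, all six comparison problems are undecidable, even for deterministic components. The source of undecidability is that automata with different factors produce the digits of their values at different speeds, so that a comparison links distant positions of the word.

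Our reduction needs factors whose logarithms form a geometric progression, and we do not know the status of triples such as $2,4,8$ or $2,3,5$. We also leave open strict containment on infinite words over two multiplicatively independent factors. Containment between two deterministic NMDAs, comparison under one common non-integral factor, and the original target discounted-sum problem are not settled by the results here.

\begin{thebibliography}{99}

\bibitem{ABK22}
Almagor, S., Boker, U., Kupferman, O.: What's decidable about weighted automata? Information and Computation \textbf{282} (2022)

\bibitem{Bok26}
Boker, U.: Discounted-sum automata -- reductions between the universality problems. In: EXPRESS/SOS. EPTCS, vol.~458, pp.~56--75 (2026). arXiv:2612.01332

\bibitem{BH23}
Boker, U., Hefetz, G.: On the comparison of discounted-sum automata with multiple discount factors. In: FoSSaCS (2023). arXiv:2301.04086

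\bibitem{BH25}
Boker, U., Hefetz, G.: Discounted-sum automata with multiple discount factors. Logical Methods in Computer Science \textbf{21}(2) (2025)

\bibitem{BH14}
Boker, U., Henzinger, T.A.: Exact and approximate determinization of discounted-sum automata. Logical Methods in Computer Science \textbf{10}(1) (2014)

\bibitem{BHO15}
Boker, U., Henzinger, T.A., Otop, J.: The target discounted-sum problem. In: LICS, pp.~750--761 (2015)

\bibitem{Bor77}
Borodin, A.: On relating time and space to size and depth. SIAM Journal on Computing \textbf{6}(4) (1977)

\bibitem{CDEHR10}
Chatterjee, K., Doyen, L., Edelsbrunner, H., Henzinger, T.A., Rannou, P.: Mean-payoff automaton expressions. In: CONCUR (2010)

\bibitem{CDH10}
Chatterjee, K., Doyen, L., Henzinger, T.A.: Quantitative languages. ACM Transactions on Computational Logic \textbf{11}(4) (2010)

\bibitem{CK94}
Culik~II, K., Karhum\"aki, J.: Iterative devices generating infinite words. International Journal of Foundations of Computer Science \textbf{5}(1) (1994)

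\bibitem{Dub93}
Dube, S.: Undecidable problems in fractal geometry. Complex Systems \textbf{7} (1993)

\bibitem{EH14}
Endrullis, J., Hendriks, D.: On periodically iterated morphisms. In: CSL-LICS (2014)

\bibitem{FS94}
Feinberg, E.A., Shwartz, A.: Markov decision models with weighted discounted criteria. Mathematics of Operations Research \textbf{19}(1) (1994)

\bibitem{FGR14}
Filiot, E., Gentilini, R., Raskin, J.-F.: Finite-valued weighted automata. In: FSTTCS (2014)

\bibitem{Kro94}
Krob, D.: The equality problem for rational series with multiplicities in the tropical semiring is undecidable. International Journal of Algebra and Computation \textbf{4}(3) (1994)

\bibitem{Min67}
Minsky, M.L.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)

\end{thebibliography}
\end{document}
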